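\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\def\C{\mathbb C}\def\F{\mathbb F}\def\P{\mathbb P}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cO{\mathcal O}\def\ag{\mathfrak a}
\def\bQ{\mathbf Q}\def\bM{\mathbf M}
\def\ord{\mathrm{ord}}\def\MU{\mathrm{MU}}

\begin{document}

\title{Real linear spaces on complete intersections of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A real binary form of odd degree has a real zero, and a real cubic surface contains a real line. By a theorem of Birch \cite{Bi}, real forms of odd degrees in sufficiently many variables always vanish on a common real linear space of prescribed dimension. How many variables are needed?

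Fix $k\geq2$ and odd degrees $\mathbf d=(d_1,\dots,d_s)$. Let $n_\R(\mathbf d,k)$ be the least $n$ such that any forms of these degrees on $\R^n$ vanish on a common $k$-dimensional subspace. Vanishing on a given subspace imposes
$$D:=\sum_{j=1}^s\binom{d_j+k-1}{k-1}$$
conditions, and the Grassmannian $G_k(\R^n)$ has dimension $k(n-k)$. After earlier work of Debarre and Manivel \cite{DM2} and of Aron and H\'ajek \cite{AH}, Dol'nikov and Karasev obtained the following estimate. They state it for one form, and their proof applies to systems.

\begin{pr}[\cite{DK}]
One has $\ k+D/k\leq n_\R(\mathbf d,k)\leq k+D$.
\end{pr}

The two bounds differ by a factor of about $k$. For degrees $d_j\geq3$ the lower one is the exact threshold over $\C$ \cite{DM1}. Over $\R$ the situation is as follows.
\begin{enumerate}
\item For one form and $k=2$ or $k=4$ the lower bound is attained, because a signed count of the real solutions is non-zero. For lines this is due to Okonek and Teleman \cite{OT} and to Finashin and Kharlamov \cite{FK1}, and for projective $3$-planes see \cite{FK2}. For lines on quintic threefolds Brazelton \cite{Br} has recently found all possible numbers of real solutions.
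\item For larger even $k$ the signed count is given by an oscillating integral \cite{FK2}, whose non-vanishing is a problem in itself. For odd $k$ the Euler class is a torsion class, so that signed counting gives nothing.
\end{enumerate}

This article has three aims:
\begin{enumerate}
\item to give a criterion for the existence of real zeros which remains effective when the Euler class vanishes,
\item to deduce that, for every $k$, the real threshold equals the complex one up to a logarithmic term,
\item to prove that for even $k$ the rational Euler class is non-zero in the same range.
\end{enumerate}

The main result is the following.

\begin{thm}\label{main}
For every $k\geq2$ there is a constant $C_k$ such that, for any number of odd degrees,
$$k+\frac Dk\ \leq\ n_\R(\mathbf d,k)\ \leq\ k+\frac Dk+2^{k+3}\log_2(D+2)+C_k\ .$$
\end{thm}

For instance, every real hypersurface of odd degree $d$ in $\P^N$ contains a real projective plane once $N\geq\frac16(d+1)(d+2)+O(\log d)$. The top Stiefel--Whitney class detects no plane before $N$ is about $\frac3{16}d^2$, as we show at the end of Section \ref{appl}.

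\medskip

The sections are organized as follows.

The first section studies the Euler class in complex cobordism of a sum of line bundles over a product of $k$ real projective spaces. If this class vanishes, then certain multihomogeneous B\'ezout numbers are divisible by high powers of $2$ (Proposition \ref{congr}). This extends the familiar parity argument to congruences modulo $2^r$. For $k=2$, obstructions of this kind were used by Astey \cite{As} and Davis \cite{Da} in the immersion problem. For larger $k$ they are related to the work of Johnson and Wilson \cite{JW}. Our argument borrows Drinfeld's construction of level structures \cite{Dr}.

The second section shows that such a divisibility is impossible. Near each point well inside the Newton polytope, a product of linear forms with coefficients $0$ and $1$ has a coefficient whose $2$-adic valuation is at most logarithmic in the degree (Proposition \ref{val}). The proof passes from coherent to de Rham cohomology, in the manner of Esnault and Viehweg \cite{EV}, and then uses Dwork's operator and the weights of Frobenius. The statement may be compared with the theorem of Duistermaat and van der Kallen on constant terms \cite{DvK}, and the logarithm with the bounds of Dwork and Robba \cite{DR}.

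The third section combines the two results into an existence theorem for zeros of equivariant maps on products of spheres.

The fourth section treats Grassmannians. We prove Theorem \ref{main} for arbitrary continuous sections, and for tensors of odd order of any symmetry type (Theorem \ref{grass}). We also bound the dimension of the set of real solutions from below. For even $k$ we prove the non-vanishing of the rational Euler class (Theorem \ref{rational}).

\medskip

The results concern fixed $k$ and large $D$. The constant $C_k$ is not made explicit, and the exact value of $n_\R(\mathbf d,k)$ is not determined. The following questions are left open:
\begin{enumerate}
\item Can the error term be removed for even $k$?
\item For odd $k$ some error term is needed for continuous sections (see Section \ref{appl}). Is it needed for polynomials?
\item Can the dependence of the error term on $k$ be made polynomial?
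\end{enumerate}

\section{The cobordism Euler class}\label{cob}

In Sections \ref{cob} to \ref{zeros} we fix $k\geq2$ and put $[k]:=\{1,\dots,k\}$. The letters $I$, $J$, $S$ denote subsets of $[k]$, non-empty unless stated otherwise. Let $\Z_2$ be the ring of $2$-adic integers, and put
$$R:=\Z_2[z_1,\dots,z_k]\ ,\quad \ell_S:=\sum_{i\in S}z_i\ ,\quad \Phi:=\prod_S\ell_S\ ,\quad \rho:=\deg\Phi=2^k-1\ .$$
For families of integers $m_S\geq0$ and $N_i\geq1$ we write
$$e_m:=\prod_S\ell_S^{m_S}\ ,\quad m(I):=\sum_{S\subset I}m_S\ ,\quad |m|:=m([k])\ ,\quad N(I):=\sum_{i\in I}N_i\ .$$
The sequence $z_1^{N_1},\dots,z_k^{N_k}$ is abbreviated by $z^N$.

\subsection{A ring with small denominators}

Fix $r\geq1$. The polynomial $\Phi$ is a non-zero-divisor in $R/2^r$, so $R/2^r$ is a subring of the graded ring $T_r:=(R/2^r)[\Phi^{-1}]$. Put
$$\epsilon:=2/\Phi^4\ ,\quad A_r:=(R/2^r)[\epsilon]\subset T_r\ ,\quad \ag:=(2/\Phi^2)A_r\subset A_r\ .$$
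Then $\epsilon^r=0$, $\ag^r=0$ and $\Phi^{4r}A_r\subset R/2^r$.

\begin{lm}\label{perturb}
Let $e'\in A_r$ be a product which has, for each $S$, exactly $m_S$ factors taken from $\ell_S+\ag$. If $e'\in(z^N)A_r$, then $\Phi^{4r}e_m\in(2^r,z^N)R$.
\end{lm}
\begin{proof}
For $a\in\ag$ the quotient $a/\ell_S$ lies in $(2/\Phi^3)A_r\subset\epsilon A_r$, so it is a nilpotent element of $A_r$. Hence $e'$ is $e_m$ times a unit of $A_r$, and $e_m\in(z^N)A_r$. Now multiply by $\Phi^{4r}$.
\end{proof}

\subsection{Products of real projective spaces}

We grade $\MU^*$ by half the cohomological degree. Let $[2](x)$ be the $2$-series of its formal group law, and let $a_j$ be the coefficient of $x^{2^j}$ in this series, so that $a_0=2$. By the theorems of Lazard and Quillen (see \cite{Ra}),
$$\MU^*=\Z[x_1,x_2,\dots]\ ,\quad\deg x_i=-i\ ,$$
and for $j\geq1$ one has $a_j\equiv\gamma_jx_{2^j-1}$ modulo decomposables, with $\gamma_j$ odd. In particular $a_0,\dots,a_{k-1}$ is a regular sequence.

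Let $\cO$ be the graded ring spanned by the homogeneous power series in $z_1,\dots,z_k$ over $\MU^*$. Denote by $z_S\in\cO$ the formal sum of the $z_i$ with $i\in S$, and put $z_\emptyset:=0$. The divided difference of a series $g=\sum b_ix^i$ at points $t_0,\dots,t_p$ is $\sum b_ih_{i-p}(t_0,\dots,t_p)$, where the $h_j$ are the complete symmetric polynomials. After inverting the differences of the points, it is given by Lagrange's formula
\begin{equation}\label{lagrange}
\sum_\alpha\frac{g(t_\alpha)}{\prod_{\beta\neq\alpha}(t_\alpha-t_\beta)}\ .
\end{equation}
For $1\leq j\leq k$ let $f_j\in\cO$ be the divided difference of $[2](x)$ at the $2^{j-1}+1$ points $z_j$ and $z_S$, $\emptyset\subseteq S\subseteq[j-1]$. It is homogeneous, and its constant term is $a_{j-1}$.

\begin{lm}\label{regular}
The sequence $f_1,\dots,f_k$ is regular in $\cO$ and in $Q:=\cO/(z^N)$. Moreover $[2](z_j)\in(f_1,\dots,f_j)$ for every $j$.
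\end{lm}
\begin{proof}
Consider $Q$, or a graded power series ring over $\MU^*$ which is a quotient of $\cO$ by an element without constant term, or $\cO$ itself. Its $(z)$-adic filtration is complete in each degree. The associated graded module is free over $\MU^*$, and $f_j$ acts on it as $a_{j-1}$. So the Koszul complex of $f_1,\dots,f_j$ over this ring is exact in positive degrees, for every $j$. This proves the first assertion.

For $S\neq S'$, possibly empty, the linear part of $z_S-z_{S'}$ has a coefficient $\pm1$. Hence $\cO/(z_S-z_{S'})$ is a power series ring. The long exact sequence of Koszul homology then shows that $z_S-z_{S'}$ is a non-zero-divisor in $\cO/(f_1,\dots,f_{j-1})$. By induction $[2](z_i)=0$ in this ring for $i<j$, and therefore $[2](z_S)=0$ for $S\subset[j-1]$. Now (\ref{lagrange}) gives $[2](z_j)=f_j\prod_{\emptyset\subseteq S\subseteq[j-1]}(z_j-z_S)$ in this ring.
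\end{proof}

Consider the natural map
$$\pi:Y:=\prod_{i=1}^k\P^{2N_i-1}_\R\longrightarrow P:=\prod_{i=1}^k\P_\C^{N_i-1}\ .$$
Let $L_i$ and $\lambda_i$ be the tautological line bundles of the factors of $P$ and of $Y$, and put $\lambda_S:=\bigotimes_{i\in S}\lambda_i$. Then $Y$ is the product of the circle bundles of the $L_i^{\otimes2}$, and $\pi^*L_i=\lambda_i\otimes\C$. We identify $\MU^*(P)$ with $Q$ by letting $z_i$ be the Euler class of $L_i$.

\begin{lm}\label{kernel}
The kernel of $\pi^*:Q\to\MU^*(Y)$ is contained in $(f_1,\dots,f_k)$.
\end{lm}
\begin{proof}
The function spectrum $\bQ:=F(P_+,\MU)$ is an $E_\infty$ ring spectrum with homotopy ring $Q$. We work in the homotopy category of $\bQ$-modules, and all smash products are taken over $\bQ$. For homogeneous $g\in Q$ let $\bQ/g$ be the cofibre of multiplication by $g$. The Gysin cofibre sequences of the $k$ circle bundles give
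$$F(Y_+,\MU)\simeq\bQ/[2](z_1)\wedge\dots\wedge\bQ/[2](z_k)\ ,$$
and $\pi^*$ is induced by the canonical map from $\bQ$ to this module.

Put $\bM:=\bQ/f_1\wedge\dots\wedge\bQ/f_k$. By Lemma \ref{regular} its homotopy is $Q/(f_1,\dots,f_k)$. Each $f_j$ is a non-zero-divisor in $Q$, because its constant term is non-zero. So $\bQ/f_j$ has homotopy in even degrees only, and by \cite[V.4.1]{EKMM} it has a product for which $\bQ\to\bQ/f_j$ is a two-sided unit. Consequently $\bM$ has a unital product. We do not need it to be associative or commutative.

Since $[2](z_i)$ is zero in the homotopy of $\bM$, the unit $\bQ\to\bM$ extends to $\bQ/[2](z_i)$. Smash these $k$ extensions together and multiply. This factors the unit of $\bM$ through $\bQ\to F(Y_+,\MU)$, and the lemma follows.
\end{proof}

\subsection{Congruences modulo powers of two}

\begin{lm}\label{hensel}
There is a ring homomorphism $h:\cO\to A_r$ such that $h(z_i)=z_i$, $h(z_S)\in\ell_S+\ag$ and $h(f_j)=0$ for all $i$, $S$, $j$.
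\end{lm}
\begin{proof}
Let $y=(y_1,\dots,y_k)$, where $y_j\in\ag$ has degree $1-2^j$. Send $x_{2^j-1}$ to $y_j$ for $j\leq k$, the other generators of $\MU^*$ to $0$, and $z_i$ to $z_i$. As $\ag$ is nilpotent, all but finitely many terms of a homogeneous series are sent to $0$. We obtain a homomorphism $h:\cO\to A_r$ with $h(z_S)\in\ell_S+\ag$, and
$$h([2](z_i))=2z_i+\sum_{j=1}^k\gamma_jz_i^{2^j}y_j+G_i(y)\ .$$
Here $G_i$ is a polynomial over $\Z[z_1,\dots,z_k]$ without constant or linear terms.

By Moore's formula the determinant of the matrix $\Sigma:=(\gamma_jz_i^{2^j})$ is congruent to $\Phi^2$ modulo $2$. So it is $\Phi^2$ times a unit of $A_r$, and $\Sigma^{-1}$ has entries in $\Phi^{-2}A_r$. Since $\Phi^{-2}\ag=\epsilon A_r$, the map
$$y\longmapsto-\Sigma^{-1}\big(2z+G(y)\big)$$
preserves the set of admissible $y$. It sends vectors congruent modulo $\epsilon^p\ag$ to vectors congruent modulo $\epsilon^{p+1}\ag$. Hence it has a fixed point.

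For this $y$ we have $h([2](z_i))=0$ for all $i$, and therefore $h([2](z_S))=0$ for all $S$. For $S\neq S'$ the element $h(z_S-z_{S'})$ is a unit of $T_r$, since modulo $2$ it is a factor of $\Phi$. Formula (\ref{lagrange}) now gives $h(f_j)=0$.
\end{proof}

\begin{pr}\label{congr}
Suppose that the bundle $\bigoplus_S(\lambda_S\otimes\C)^{\oplus m_S}$ on $Y$ has a continuous section without zeros. Then
$$\Phi^{4r}e_m\in(2^r,z^N)R\quad\text{for every }r\geq1\ .$$
\end{pr}
\begin{proof}
The cobordism Euler class of the bundle is $\pi^*\prod_Sz_S^{m_S}$, and it vanishes. By Lemma \ref{kernel}, $\prod_Sz_S^{m_S}\in(z^N,f_1,\dots,f_k)\cO$. Apply $h$, and then Lemma \ref{perturb}.
\end{proof}

\section{Coefficients of products of linear forms}

Put $\nu:=k-1$. In this section we prove:

\begin{pr}\label{val}
There is a constant $b_k$ with the following property. Suppose that $N(I)-m(I)>\nu\rho$ for every $I$, and that $e_m\in(2^r,z^N)R$. Then
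$$r\leq\nu\log_2(|m|+2)+b_k\ .$$
\end{pr}

We first construct a complex and a cocycle $\xi$ which depend only on $k$. We then bound how closely $\xi$ can be approximated by coboundaries with poles of given order. The hypothesis of the proposition will produce such an approximation.

\subsection{A \v Cech--de Rham complex}

Let $B$ be the degree $0$ part of $R[\Phi^{-1}]$. It is the increasing union of the finite free $\Z_2$-modules $B_j:=\Phi^{-j}R_{j\rho}$. For $g\in R$ let $\ord_I(g)$ be the minimum of $\sum_{i\in I}\beta_i$ over the monomials $z^\beta$ of $g$. This valuation extends to $B$. Put
$$M_J:=\{g\in B\ |\ \ord_I(g)\geq1\text{ for all }I\subset[k]\setminus J\}\ ,\quad M_{J,j}:=M_J\cap B_j\ .$$
Then $M_J\subset M_{J'}$ for $J\subset J'$, and $M_{[k]}=B$. The derivations $\theta_i:=z_i\,\partial/\partial z_i$ map $M_{J,j}$ to $M_{J,j+1}$. Let $\Lambda^\bullet$ be the exterior algebra over $\Z_2$ on the forms $d\log(z_i/z_k)$, $i\leq\nu$. For $g\in B$ we have $dg=\sum_{i\leq\nu}\theta_i(g)\,d\log(z_i/z_k)$.

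These modules have the following geometric meaning. The Newton polytope of $\Phi$ is a permutohedron. It defines a smooth projective toric scheme $X$ over $\Z_2$, on which $\Phi$ is a section of an ample line bundle. The boundary divisors $E_I$ of $X$ are indexed by the subsets $I\neq[k]$, and $\ord_I$ is the order of vanishing along $E_I$. Several of these divisors meet exactly when their indices form a chain. Put
$$V_J:=\{\Phi\neq0\}\setminus\bigcup_{I\cap J\neq\emptyset}E_I\ \subset X\ .$$
This is a smooth affine scheme which contains $\mathrm{Spec}\,B$. The complement of $\mathrm{Spec}\,B$ in $V_J$ is a divisor with relative normal crossings, and its ideal is $M_J$.

For a chain $\sigma$ of subsets of $[k]\setminus J$ put $V_{J,\sigma}:=V_J\cap\bigcap_{I\in\sigma}E_I$. The coefficients of $\Phi$ at the vertices of its Newton polytope equal $1$, so $\Phi$ does not vanish at any torus fixed point. Hence $V_{J,\sigma}$ is smooth and affine, with non-empty, geometrically connected special fibre.

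Let $\cO(V_J)^\dagger$ be the weak completion of the coordinate ring of $V_J$ in the sense of Monsky and Washnitzer \cite{MW}. Put $M_J^\dagger:=M_J\,\cO(V_J)^\dagger$. This is a submodule of the $2$-adic completion $\hat B$ of $B$. By Gordan's lemma the algebra $\bigoplus_j\cO(V_J)\cap B_j$ is finitely generated, and so is its ideal $\bigoplus_jM_{J,j}$. Therefore $M_J^\dagger$ contains all sums $\sum_{i\geq0}2^ig_i$ with $g_i\in M_{J,c(i+1)}$, for any fixed $c$.

Consider the double complex
$$K^{p,q}:=\bigoplus_{|J|=p+1}M^\dagger_J[\tfrac12]\otimes\Lambda^q\qquad(0\leq p,q\leq\nu)\ ,$$
with the \v Cech differential $\delta$ and the exterior differential $d$. We denote the total complex by $(K,\partial)$. The constant function $1\in M_{[k]}$ defines a cocycle $\xi\in K^{\nu,0}$.

We use the following theorem of Berthelot \cite{Be} and Chiarellotto \cite{Ch}. \emph{The Monsky--Washnitzer cohomology $H^q$ of a smooth affine variety over $\F_2$ is finite dimensional. The eigenvalues of Frobenius on it are algebraic numbers whose complex absolute values are at least $2^{q/2}$.} In particular $1$ is not an eigenvalue when $q\geq1$.

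\begin{lm}\label{weights}
The cocycle $\xi$ is not a coboundary in $K$.
\end{lm}
\begin{proof}
The endomorphism $\phi:z_i\mapsto z_i^2$ of $X$ lifts Frobenius and preserves the toric strata. Since $\phi(\Phi)\equiv\Phi^2$ modulo $2$, it acts on the weak completions of all $V_{J,\sigma}$, and on $K$. It fixes $\xi$.

The forms which restrict to zero on every component of a normal crossings divisor are the logarithmic forms with coefficients in its ideal. So we have the standard exact sequence
$$0\to M_J\otimes\Lambda^\bullet\to\Omega^\bullet(V_J)\to\bigoplus_{|\sigma|=1}\Omega^\bullet(V_{J,\sigma})\to\bigoplus_{|\sigma|=2}\Omega^\bullet(V_{J,\sigma})\to\cdots\ .$$
It stays exact after weak completion, which is flat. We obtain a $\phi$-equivariant spectral sequence with $E_1^{t,q}=\bigoplus_{|\sigma|=t}H^q(V_{J,\sigma})$, converging to the cohomology of $K_J:=M_J^\dagger[\frac12]\otimes\Lambda^\bullet$.

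On the rows $q\geq1$ the operator $\phi-1$ is bijective. The row $q=0$ is the augmented cochain complex of the barycentric subdivision of the simplex with vertex set $[k]\setminus J$. It is exact for $J\neq[k]$, and it consists of the constants $\Q_2$ for $J=[k]$.

Hence $\phi-1$ is bijective on the cohomology of $K_J$ for $J\neq[k]$, and on that of $K_{[k]}/\Q_2$. It is therefore bijective on the cohomology of $K/\Q_2\xi$. The connecting map $H^{\nu-1}(K/\Q_2\xi)\to\Q_2\xi$ commutes with $\phi$, so it is zero.
\end{proof}

\subsection{The Dwork operator}

A cochain in $K$ will be called \emph{of level $j$} if, for each $J$, the coefficients of its $J$-components lie in $M_{J,j}$.

\begin{lm}\label{dwork}
There is a constant $b$, depending only on $k$, with the following property. If $\partial u=\xi+2^rv$ for cochains $u$ and $v$ of level $j\geq1$, then $r\leq\nu\log_2j+b$.
\end{lm}
\begin{proof}
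Define a linear map $\psi:R\to R$ by $\psi(z^\beta)=z^{\beta/2}$ if all $\beta_i$ are even, and $\psi(z^\beta)=0$ otherwise. It satisfies $\psi(\phi(g)g')=g\psi(g')$. Modulo any power of $2$, inverting $\Phi$ is the same as inverting $\phi(\Phi)$. So the rule $\psi(g/\phi(\Phi)^j)=\psi(g)/\Phi^j$ defines an operator on $\hat B$, with
$$\psi(1)=1\ ,\qquad\psi\,\theta_i=2\,\theta_i\,\psi\ .$$
Write $\Phi^2=\phi(\Phi)+2\Gamma$. For $g\in R_{2j\rho}$ the binomial series gives
$$\psi\Big(\frac g{\Phi^{2j}}\Big)=\sum_{i\geq0}\binom{-j}i2^i\,\frac{\psi(\Gamma^ig)}{\Phi^{j+i}}\ .$$
We have $\ord_I\Gamma\geq2\,\ord_I\Phi$. So if $g/\Phi^{2j}$ has positive order along $E_I$, then so has every term on the right. Thus
\begin{equation}\label{contract}
\psi(M_{J,2j})\subset\sum_{i\geq0}2^iM_{J,j+i}\ .
\end{equation}
Here and below such a sum denotes the set of all convergent series with terms in the indicated modules.

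Put $L_J(j):=\sum_{i\geq0}2^iM_{J,j+4i}\subset M_J^\dagger$. By (\ref{contract}),
\begin{equation}\label{halve}
\psi(L_J(2j))\subset\sum_{i\geq0}2^iM_{J,j+2i}\subset L_J(j)\ .
\end{equation}
The module $L_J:=L_J(4)$ is $2$-adically complete and separated. So it is the unit ball of a Banach space $L_J[\frac12]$ over $\Q_2$. This space contains $M_J$, and it is stable under the $\theta_i$ because $2\theta_i(L_J)\subset L_J$.

By (\ref{halve}), $\psi(L_J)\subset\sum_i2^iM_{J,2+2i}\subset L_J$. The part of this sum with $i\geq2t$ lies in $2^tL_J$. Hence $\psi(L_J)$ has finite image in $L_J/2^tL_J$ for every $t$, which means that $\psi$ is a compact operator on $L_J[\frac12]$.

The spaces $L_J[\frac12]\otimes\Lambda^q$ form a subcomplex $\mathcal B\subset K$. Let $\Psi$ act on $q$-forms by applying $2^{-q}\psi$ to the coefficients. Then $\Psi$ is compact, commutes with $\partial$, and fixes $\xi$. By the Riesz theory of Serre \cite[Proposition 12]{Se}, for large $t$ there is a topological direct sum
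$$\mathcal B=\ker(1-\Psi)^t\oplus\mathrm{im}(1-\Psi)^t$$
whose first summand is finite dimensional. Both summands are subcomplexes. The first one contains $\xi$, and $\xi$ is not a coboundary there, by Lemma \ref{weights}. So there is a continuous linear form $\Theta$ on $\mathcal B^\nu$ with $\Theta(\xi)=1$ and $\Theta\circ\partial=0$. It depends only on $k$.

Now let $\partial u=\xi+2^rv$ as in the statement. Choose an integer $t\geq0$ with $2^t\leq j\leq2^{t+2}$. By (\ref{halve}) the coefficients of $\psi^tv$ lie in the unit balls $L_J$, so that $\|\Psi^tv\|\leq2^{\nu t}\leq j^\nu$. Applying $\Theta\Psi^t$ to the equation gives $0=1+2^r\Theta(\Psi^tv)$. Hence $1\leq2^{-r}\|\Theta\|j^\nu$.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Proposition \ref{val}]
For $0\leq q\leq\nu$ let $C_J^q$ be the degree $0$ part of
$$\frac{\prod_{i\notin J}z_i^{N_i}}{e_m\Phi^q}\;R\ .$$
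Put $j:=|m|+\nu$. Then $C^q_J\subset B_j$, since $e_m$ divides $\Phi^{|m|}$. For $I\subset[k]\setminus J$ we have $\ord_I(e_m)=m(I)$ and $\ord_I(\Phi)\leq\rho$. So the elements of $C_J^q$ have order at least $N(I)-m(I)-q\rho\geq1$ along $E_I$. Thus $C_J^q\subset M_{J,j}$.

As $\Phi\,\theta_i(e_m)/e_m$ is a polynomial, $\theta_i(C_J^q)\subset C_J^{q+1}$ for $q<\nu$. Therefore the free $\Z_2$-modules
$$C^{p,q}:=\bigoplus_{|J|=p+1}C^q_J\otimes\Lambda^q$$
form a double subcomplex of $K$. It consists of cochains of level $j$, and it contains $\xi=e_m/e_m$.

Fix $q$ and multiply by $e_m\Phi^q$. Up to the factor $\Lambda^q$, the row $(C^{\bullet,q},\delta)$ becomes the degree $|m|+q\rho$ part of the Koszul complex of $z^N$, with its first term $(\prod_iz_i^{N_i})R$ omitted. The omitted term is zero in this degree, because $N([k])>|m|+\nu\rho$. The sequence $z^N$ is regular in $R/2^r$. Hence modulo $2^r$ every row is exact at the places $p<\nu$.

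We now compute modulo $2^r$. The hypothesis $e_m\in(2^r,z^N)R$ says that $\xi=\delta u_0$ for some $u_0\in C^{\nu-1,0}$. Then $\xi-\partial u_0$ is a $\partial$-cocycle lying in $C^{\nu-1,1}$, and therefore a $\delta$-cocycle. If $\nu>1$ it equals $\delta u_1$ with $u_1\in C^{\nu-2,1}$. Continuing in this way we reach a $\delta$-cocycle in $C^{0,\nu}$, which must be zero.

So $\partial u=\xi+2^rv$ for some cochains $u$ and $v$ in $C$. Lemma \ref{dwork} gives $r\leq\nu\log_2(|m|+\nu)+b$, which proves the proposition.
\end{proof}

\section{Existence of zeros on products of spheres}\label{zeros}

The next lemma puts Proposition \ref{val} in the form in which it contradicts Proposition \ref{congr}.

\begin{lm}\label{nogap}
There is a constant $c_k'$ with the following property. Put $\kappa_k(x):=2^{k+2}\log_2(x+2)+c'_k$, and suppose that
$$m(I)\leq N(I)-|I|\,\kappa_k(|m|)\quad\text{for every }I\ .$$
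Then $\Phi^{4r}e_m\notin(2^r,z^N)R$ for some $r\geq1$.
\end{lm}
\begin{proof}
Choose an integer $c\geq1$ with $c>\nu\log_2(1+4\rho(k+c))+b_k$, and put $r:=\lceil\nu\log_2(|m|+2)\rceil+c$. We have $\Phi^{4r}e_m=e_{m'}$ with $m'_S=m_S+4r$. Since $r\leq(k+c)(|m|+2)$,
$$|m'|+2\leq(|m|+2)\big(1+4\rho(k+c)\big)\ ,$$
and therefore $r>\nu\log_2(|m'|+2)+b_k$. On the other hand $2^{|I|}-1\leq|I|\,2^k/k$, so
$$m'(I)\leq m(I)+|I|\,2^{k+2}\big(\log_2(|m|+2)+c+1\big)\ .$$
With $c'_k:=2^{k+2}(c+1)+\nu\rho+1$ we get $N(I)-m'(I)>\nu\rho$ for all $I$. Now apply Proposition \ref{val} to $m'$.
\end{proof}

The group $H:=\{\pm1\}^k$ acts on $S^{n_1}\times\dots\times S^{n_k}$ by the antipodal maps of the factors. Its non-trivial characters are $\chi_S(t)=\prod_{i\in S}t_i$. For a real representation $W$ of $H$ let $W_I$ be the sum of the isotypic components of the $\chi_S$ with $S\subset I$.

\begin{thm}\label{spheres}
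Let $W$ be a real representation of $H$ with $W^H=0$. Put $\eta:=2\kappa_k(\dim W)+\rho$, and suppose that
$$\dim W_I\leq\sum_{i\in I}(n_i-\eta)\quad\text{for every }I\ .$$
Then every continuous equivariant map $S^{n_1}\times\dots\times S^{n_k}\to W$ has a zero.
\end{thm}
\begin{proof}
Let $\mu_S$ be the multiplicity of $\chi_S$ in $W$. Put $m_S:=\lceil\mu_S/2\rceil$ and $N_i:=\lceil n_i/2\rceil$. Restrict a map without zeros to $\prod_iS^{2N_i-1}$, and embed $W$ in $\bigoplus_S(\chi_S\otimes\C)^{\oplus m_S}$. This gives a section as in Proposition \ref{congr}. But $|m|\leq\dim W$, and
$$m(I)\leq\tfrac12(\dim W_I+\rho)\leq N(I)-|I|\,\kappa_k(\dim W)\ .$$
So the conclusion of Proposition \ref{congr} contradicts Lemma \ref{nogap}.
\end{proof}

\begin{re}\rm
The logarithmic order of $\eta$ cannot be improved, already for $k=2$. For $n=2^a-1$ with $a\geq2$, the space $\P^n_\R$ immerses in $\R^{2n-a}$ \cite{Co}. Hence the sum of $2n-a+1$ copies of its tautological bundle has $n+1$ independent sections. They define an equivariant map $S^n\times S^n\to\chi_{\{1,2\}}^{\oplus(2n-a+1)}$ without zeros.
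\end{re}

\section{Real linear spaces on real complete intersections}\label{appl}

\subsection{Sections of bundles on the Grassmannian}

Let $U$ be the tautological bundle on $G_k(\R^n)$. A real representation $W$ of $\mathrm O(k)$ defines an associated bundle $W(U)$. We regard $H$ as the group of diagonal matrices in $\mathrm O(k)$. The condition $W^H=0$ holds whenever $-1\in\mathrm O(k)$ acts as $-\mathrm{id}_W$, hence for all spaces of tensors of odd order.

We will use the following observation twice. If the numbers $m_S\geq0$ depend only on $|S|$, then
\begin{equation}\label{average}
m(I)\leq\frac{|I|}k\,|m|\ .
\end{equation}
Indeed, $\binom it\leq\frac ik\binom kt$ for $i\leq k$ and $t\geq1$.

\begin{thm}\label{grass}
For every $k\geq2$ there is a constant $c_k$ with the following property. Let $W$ be a real representation of $\mathrm O(k)$ of dimension $D$ with $W^H=0$, and let
\begin{equation}\label{range}
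n\geq k+\frac Dk+2^{k+3}\log_2(D+2)+c_k\ .
\end{equation}
Then every continuous section of $W(U)$ over $G_k(\R^n)$ has a zero.
\end{thm}
\begin{proof}
A section is an $\mathrm O(k)$-equivariant map from the manifold of orthonormal $k$-frames to $W$. Extend it continuously to $(S^{n-1})^k$ and average over $H$. This gives an $H$-equivariant extension $g$. Consider the equivariant map
$$(v_1,\dots,v_k)\longmapsto\big(g(v_1,\dots,v_k),\ (\langle v_i,v_j\rangle)_{i<j}\big)\in W':=W\oplus\bigoplus_{i<j}\chi_{\{i,j\}}\ .$$
Its zeros are the orthonormal bases of the zeros of the section.

The group $\mathrm O(k)$ contains the permutation matrices. So the multiplicity of $\chi_S$ in $W'$ depends only on $|S|$. By (\ref{average}), Theorem \ref{spheres} applies as soon as
$$n-1\geq\frac{D'}k+2\kappa_k(D')+\rho\ ,\qquad D':=D+\binom k2\ .$$
This follows from (\ref{range}) if $c_k$ is large enough.
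\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restricting the forms to $k$-dimensional subspaces defines a section of $\bigoplus_jS^{d_j}(U^\vee)$. This bundle has rank $D$, and Theorem \ref{grass} applies to it because the $d_j$ are odd. We obtain the upper bound, with $C_k:=c_k+1$.

If $k(n-k)<D$, the complex systems which vanish on some $k$-dimensional subspace form a proper subvariety of the space of all systems. A general real system lies outside it. This gives the lower bound.
\end{proof}

The real solutions also have almost the expected dimension.

\begin{co}
Suppose that $k(n-k)\geq D$. Let $Z\subset G_k(\R^n)$ be the set of subspaces on which given real forms of odd degrees $d_1,\dots,d_s$ vanish, and put $\dim\emptyset:=-1$. Then
$$\dim Z\geq k(n-k)-D-O_k(\log n)\ .$$
\end{co}
\begin{proof}
Put $t:=\dim Z+1$. The compact semialgebraic set $Z$ can be triangulated. So $\det(U)^{\oplus t}$ has a continuous section over $G_k(\R^n)$ without zeros on $Z$. Together with the forms it gives a section of a bundle of rank $D+t$ without any zero. By Theorem \ref{grass}, inequality (\ref{range}) fails with $D+t$ in place of $D$. Since $D+t\leq2kn$, the assertion follows.
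\end{proof}

\subsection{The rational Euler class}

Let $\tilde G_k(\R^n)$ be the Grassmannian of oriented subspaces, and let $\tilde U$ be its tautological bundle. For even $k$, the zeros found above are detected by an ordinary signed count on some $D$-dimensional cycle.

\begin{thm}\label{rational}
Let $k=2l$, and let $W$ be a real representation of $\mathrm O(k)$ of dimension $D$ on which $-1$ acts as $-\mathrm{id}_W$. Suppose that (\ref{range}) holds, with $c_k$ large enough in terms of $k$. Then the Euler class of $W(\tilde U)$ is non-zero in $H^D(\tilde G_k(\R^n);\Q)$.
\end{thm}
\begin{proof}
The torus $\mathrm{SO}(2)^l$ contains $-1$. So it splits $W$ into planes, whose weights $\pm\alpha_1,\dots,\pm\alpha_{D/2}$ are non-zero integral linear forms in $z_1,\dots,z_l$. Put
$$E:=\prod_t\alpha_t\cdot\prod_{i<j}(z_i^2-z_j^2)\in\Z[z_1,\dots,z_l]\ .$$
We identify $z_i$ with the Euler class of the tautological bundle $\tilde U_i$ of the $i$-th factor of $\tilde G_2(\R^n)^l$.

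The $l$-tuples of mutually orthogonal planes form a submanifold of $\tilde G_2(\R^n)^l$. It is the transversal zero locus of a section of $\bigoplus_{i<j}\mathrm{Hom}_\R(\tilde U_i,\tilde U_j)$, so its class is $\pm\prod_{i<j}(z_i^2-z_j^2)$. It maps to $\tilde G_k(\R^n)$ by direct sum, and the Euler class of $W(\tilde U)$ pulls back to $\pm\prod_t\alpha_t$.

Suppose that this Euler class vanishes. By the projection formula $E$ is zero in the rational cohomology of $\tilde G_2(\R^n)^l$. Since $z_i^{n-2}\neq0$ on $\tilde G_2(\R^n)$ (see \cite{OT}), the monomials with all exponents at most $n-2$ are linearly independent there. Hence
$$E\in(z_1^{n-1},\dots,z_l^{n-1})\ .$$
For $l=1$ this is impossible, as $D/2\leq n-2$.

For $l\geq2$ we apply Lemmas \ref{perturb} and \ref{nogap} in $l$ variables, with all $N_i=n-1$. Divide each linear factor of $E$ by the largest possible power of $2$. The resulting polynomial still lies in $(z^N)$, and each of its factors is congruent to some $\ell_S$ modulo $2$. Let $m_S$ be the number of factors congruent to $\ell_S$. Since $2\in\ag$, Lemma \ref{perturb} gives $\Phi^{4r}e_m\in(2^r,z^N)R$ for all $r$.

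The multiset of weights is invariant under permutations of the $z_i$, so $m_S$ depends only on $|S|$. Moreover $|m|/l=D/k+l-1$. By (\ref{average}) and (\ref{range}) the hypothesis of Lemma \ref{nogap} holds, and we have a contradiction.
\end{proof}

\noindent{\bf Example} ($k=3$): Consider projective planes on a hypersurface of odd degree $d$. The representation $S^d(\R^3)$ has a zero weight, so the rational Euler class vanishes. Sorting the monomials of degree $d$ by the parities of their exponents, we find that the top Stiefel--Whitney class is
$$w_3(U)^a\,w_1(U)^b\ ,\qquad a=\binom{(d+3)/2}2\ ,\quad b=\binom{(d+1)/2}2\ .$$
The class $w_3(U)^a$ is dual to $G_3(\R^{n-a})$. On this Grassmannian $w_1^{2^j}=0$ for $2^j\geq n-a$, by the splitting principle. So the top Stiefel--Whitney class vanishes for $n\leq a+b/2$, and this bound is asymptotic to $\frac3{16}d^2$. Theorem \ref{main} gives real planes from $n\sim\frac16d^2$ on.

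For $d=11$ and $n=29$, the rank of $S^{11}(U^\vee)$ and the dimension of the Grassmannian both equal $78$. The bundle is orientable and the Grassmannian is not. So the only obstruction to a section without zeros is the top Stiefel--Whitney number. It equals $w_1^{15}[G_3(\R^8)]$, which is the parity of the Pl\"ucker degree $6006$ of $G_3(\C^8)$, and hence it vanishes. Thus for odd $k$ the condition $n\geq k+D/k$ alone does not suffice in Theorem \ref{grass}.

\end{document}
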